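# A short proof of the weighted Besov regularity of Lévy white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fageot, Fallah and Unser proved that a Lévy white noise on $\mathbb R^d$ lies almost surely in a range of weighted Besov spaces determined by its two Blumenthal–Getoor indices. We give a short, elementary proof of their theorem for all $0<p,q\le\infty$. We estimate the truncated moments $\mathbb E\min(1,|X|^p)$ of the Littlewood–Paley blocks, and then use Bernstein's inequality to show that the truncation is inactive with high probability. The only property of the noise that we use is one upper bound on its characteristic functional.

## 1. The theorem

### Noise

Let $f$ be a Lévy exponent, that is, the continuous logarithm of the characteristic function of an infinitely divisible law on $\mathbb R$. Thus $f(0)=0$, $\operatorname{Re}f\le0$, and $f(\xi)=O(\xi^2)$ at infinity. A *Lévy white noise* with exponent $f$ is a real random tempered distribution $w$ on $\mathbb R^d$ such that
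$$
\mathbb E\,e^{iw(\varphi)}=\exp\int_{\mathbb R^d}f(\varphi(y))\,dy
$$
for every real Schwartz function $\varphi$. Its Blumenthal–Getoor indices are
$$
\begin{aligned}
\beta_0&=\sup\{r\in[0,2]: |f(\xi)|=O(|\xi|^r)\text{ as }\xi\to0\},\\
\beta_\infty&=\inf\{r\in[0,2]: |f(\xi)|=O(|\xi|^r)\text{ as }|\xi|\to\infty\}.
\end{aligned}
$$

### Spaces

Fix a smooth even function $\chi:\mathbb R^d\to[0,1]$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. With $\hat k(\xi)=\int e^{-ix\cdot\xi}k(x)\,dx$, define real Schwartz functions $k_0$ and $k_1=k_2=\cdots$ by
$$
\hat k_0=\chi,\qquad \hat k_1=\chi-\chi(2\,\cdot).
$$
The Littlewood–Paley blocks of a tempered distribution $u$ are $\Delta_ju=2^{jd}k_j(2^j\cdot)*u$, for $j\ge 0$. Put
$$
\rho(x)=(1+|x|^2)^{-\mu/2}.
$$
The weighted Besov space $B^{-\tau}_{p,q}(\mathbb R^d;-\mu)$ consists of those $u$ for which $\rho u$ lies in the classical space $B^{-\tau}_{p,q}(\mathbb R^d)$. This means that
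$$
\big(2^{-j\tau}\|\Delta_j(\rho u)\|_p\big)_{j\ge0}\in\ell^q,
$$
and the $\ell^q$ quasi-norm of this sequence is the quasi-norm of $u$.

This is the standard Fourier-analytic definition. The paper [FFU] describes the same spaces by wavelet expansions. As recalled there, the two descriptions agree for all $0<p,q\le\infty$ and $\tau,\mu\in\mathbb R$ ([T, Theorem 1.26] and [ET, Theorem 4.2.2]). That deterministic equivalence plays no part in our estimates.

**Theorem 1** ([FFU, Theorem 3]). *Let $w$ be a Lévy white noise with indices $\beta_0>0$ and $\beta_\infty$. Let $0<p,q\le\infty$ and $\tau,\mu\in\mathbb R$ satisfy*
$$
\mu>\frac d{\min(p,\beta_0)},\qquad \tau>d\Big(1-\frac1{\max(p,\beta_\infty)}\Big).
\tag{1}
$$
*Then $w\in B^{-\tau}_{p,q}(\mathbb R^d;-\mu)$ almost surely.*

## 2. Earlier proofs and what is new

Besov regularity was studied for Lévy processes by Herren [H] and Schilling [S]. On the torus, it was studied for Gaussian noise by Veraar [V] and for Lévy noise by Fageot, Unser and Ward [FUW]. I know of two proofs of Theorem 1 in full generality.

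The original proof [FFU] has five stages.

1. It bounds fractional moments of $w(\varphi)$ and extends $w$ to non-smooth test functions, so that Daubechies wavelets can be used.
2. It proves a preliminary weighted Sobolev regularity theorem, using a Hilbert–Schmidt criterion for the support of a measure. This justifies the wavelet test for membership.
3. It sums the moments of the wavelet coefficients. This requires $p<\beta_0$ and $\beta_\infty\le\beta_0$.
4. It reaches $p\ge\beta_0$ through embeddings between weighted Besov spaces.
5. It reaches general indices through the Lévy–Itô decomposition.

Aziznejad and Fageot [AF] have the strongest results I know of. They replace $\beta_0$ by a moment index $p_{\max}$, which may exceed $2$, and they also prove non-membership results. Their proof of membership again uses wavelet moments and embeddings. It treats Gaussian, compound Poisson and finite-moment noises separately, and combines them by the Lévy–Itô decomposition.

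In related work, Griffiths and Riedle [GR] treat cylindrical Lévy processes for $1<p=q<\infty$. They use wavelets and a characterization of Lévy measures on Besov spaces.

**What is new here is the proof**, which occupies Section 3. It consists of two short lemmas and the summation of two geometric series. It uses no wavelets, no extension of the noise, no preliminary regularity theorem, no embedding theorem and no decomposition of the noise. One computation covers every finite $p$, whatever the order of $p$, $\beta_0$ and $\beta_\infty$, and the case $p=\infty$ is read off from the same computation.

The cases in the earlier proofs arise because $\mathbb E|w(\varphi)|^p$ can be infinite. The truncated moment is always finite, and it is bounded by two terms, one for each index.

The individual tools are classical. Lemma 1 starts from Lévy's truncation inequality, and the use of truncated moments follows Kolmogorov's three-series theorem (see [K] for both). Lemma 2 adapts the usual derivation of Nikol'skii's inequality from Bernstein's; see [B] for Nikol'skii inequalities in Orlicz norms. Estimating Littlewood–Paley blocks pointwise is standard for Gaussian noise. Both lemmas are proved in full below.

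Section 4 is not needed for Theorem 1. It records a tail bound that the proof gives for free, and shows that the same method also yields the improved weight of [AF].

## 3. Proof of Theorem 1

We write $x\wedge y=\min(x,y)$. Constants $C$ may change from line to line. They never depend on the test function or on $j,x,s,t$.

Assume $p<\infty$ until Step 4. Since the inequalities (1) are strict, we can choose
$$
0<a<\min(p,\beta_0),\qquad \max(p,\beta_\infty)<b<\infty,\qquad \sigma<\tau
$$
such that
$$
\mu>\frac da,\qquad \kappa:=\sigma-d+\frac db>0.
\tag{2}
$$
We allow $b>2$. By the definition of the indices and the continuity of $f$, we have $|f(\xi)|\le C(|\xi|^a+|\xi|^b)$ on $\mathbb R$. Since $|1-e^z|\le|z|$ when $\operatorname{Re}z\le0$, every real Schwartz function $\varphi$ satisfies
$$
\mathbb E\,[1-\cos w(\varphi)]\le C\big(\|\varphi\|_a^a+\|\varphi\|_b^b\big).
\tag{3}
$$
This inequality, with $a<p<b$, is all that we use about $w$.

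### Two lemmas

**Lemma 1.** *For every real Schwartz function $\varphi$,*
$$
\mathbb E\big[1\wedge|w(\varphi)|^p\big]\le C\big(\|\varphi\|_a^a+\|\varphi\|_b^p\big).
$$

*Proof.* Put $X=w(\varphi)$, $A=\|\varphi\|_a$ and $B=\|\varphi\|_b$, and let $s>0$. The average of $1-\cos(\xi X)$ over $\xi\in[0,2/s]$ is nonnegative. When $|X|>s$, it equals
$$
1-\frac{\sin(2X/s)}{2X/s}\ge\frac12.
$$
Taking expectations and applying (3) to $\xi\varphi$ gives
$$
\mathbb P(|X|>s)\le C\big((A/s)^a+(B/s)^b\big).
\tag{4}
$$
A probability is at most $1$, so we may replace $(B/s)^b$ by $1\wedge(B/s)^b$. Therefore
$$
\begin{aligned}
\mathbb E[1\wedge|X|^p]&=\int_0^1ps^{p-1}\,\mathbb P(|X|>s)\,ds\\
&\le CA^a\int_0^1s^{p-a-1}\,ds+C\int_0^\infty s^{p-1}\big(1\wedge(B/s)^b\big)\,ds\\
&=\frac{CA^a}{p-a}+C\Big(\frac1p+\frac1{b-p}\Big)B^p. \qquad\blacksquare
\end{aligned}
$$

**Lemma 2.** *There is a constant $c=c(d,p)>0$ with the following property. Let $g$ be a continuous function of at most polynomial growth, with $\hat g$ supported in $\{|\xi|\le2\}$. If $\int_{\mathbb R^d}1\wedge|g|^p<c$, then $\|g\|_\infty\le1$.*

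*Proof.* Suppose that $|g(x_1)|>1$ for some $x_1$, and set
$$
h(x)=g(x)\,\frac{k_0(x-x_1)}{k_0(0)}.
$$
Since $\chi\ge0$, we have $|k_0|\le k_0(0)$, and so $|h|\le|g|$. The function $h$ decays rapidly and $h(x_1)=g(x_1)$. Hence $|h|$ attains a maximum $M>1$ at some point $x_0$.

The transform $\hat h$ is supported in $\{|\xi|\le4\}$, so $h=h*\theta$ with $\theta=4^dk_0(4\,\cdot)$. Differentiating gives Bernstein's inequality $|\nabla h|\le LM$, where $L=\int|\nabla\theta|$. On the ball $D$ with centre $x_0$ and radius $1/(2L)$, it follows that
$$
|g|\ge|h|\ge M/2>1/2.
$$
Thus $\int1\wedge|g|^p\ge2^{-p}|D|$, and we can take $c=2^{-p}|D|$. $\blacksquare$

### Step 1: rescale the blocks

Define
$$
g_j(x)=2^{-j(\sigma+d/p)}\,\Delta_j(\rho w)(2^{-j}x).
$$
Each $g_j$ is smooth and of at most polynomial growth, and $\hat g_j$ is supported in $\{|\xi|\le2\}$. Moreover,
$$
\|g_j\|_p=2^{-j\sigma}\|\Delta_j(\rho w)\|_p,\qquad
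\|g_j\|_\infty=2^{-j(\sigma+d/p)}\|\Delta_j(\rho w)\|_\infty.
\tag{5}
$$
Put $\delta=\sigma-d+d/p$, so that $\delta>\kappa>0$. Then $g_j(x)=w(\varphi_{j,x})$ for the real Schwartz function
$$
\varphi_{j,x}(y)=2^{-j\delta}\rho(y)\,k_j(x-2^jy).
$$
In particular, $g_j(x)$ is a random variable for each $x$. Being continuous in $x$, it is jointly measurable, and the norms in (5) are random variables.

Apply Peetre's inequality $1+|z|^2\le2(1+|y|^2)(1+|z-y|^2)$ with $z=2^{-j}x$. Since $\mu>0$ and $|z-y|\le|x-2^jy|$, it gives
$$
|\varphi_{j,x}(y)|\le C\,2^{-j\delta}\rho(2^{-j}x)\,\big|(k_j/\rho)(x-2^jy)\big|.
$$
There are only two functions $k_j/\rho$, and both decay rapidly. Hence, for each fixed $r>0$,
$$
\|\varphi_{j,x}\|_r\le C\,2^{-j(\delta+d/r)}\rho(2^{-j}x).
\tag{6}
$$

### Step 2: sum the truncated moments

Both $\rho^a$ and $\rho^p$ are integrable, because $\mu p>\mu a>d$. So (6) gives
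$$
\int\|\varphi_{j,x}\|_a^a\,dx\le C\,2^{-ja\delta},\qquad
\int\|\varphi_{j,x}\|_b^p\,dx\le C\,2^{-jp(\delta+d/b)+jd}=C\,2^{-jp\kappa}.
$$
For $t\ge1$, let
$$
S_t=\sum_{j\ge0}\int_{\mathbb R^d}1\wedge|g_j(x)/t|^p\,dx.
$$
By Tonelli's theorem and Lemma 1, applied to $\varphi_{j,x}/t$,
$$
\mathbb E S_t\le C\sum_{j\ge0}\big(t^{-a}2^{-ja\delta}+t^{-p}2^{-jp\kappa}\big)\le Ct^{-a}.
$$

### Step 3: remove the truncation

By Markov's inequality, the event $\{S_t<c\}$ has probability at least $1-Ct^{-a}$. On this event, Lemma 2 applies to every $g_j/t$, so the truncation in $S_t$ is inactive:
$$
\sup_j\|g_j\|_\infty\le t,\qquad \sum_j\|g_j\|_p^p=t^pS_t<ct^p.
\tag{7}
$$
Letting $t\to\infty$ shows that both sequences in (5) are almost surely bounded.

### Step 4: conclude

Since $\sigma<\tau$, the sequence $2^{-j\tau}\|\Delta_j(\rho w)\|_p$ almost surely decays geometrically. It therefore lies in every $\ell^q$. This proves the theorem for $p<\infty$.

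For $p=\infty$, condition (1) reads $\mu>d/\beta_0$ and $\tau>d$. Since $\beta_0,\beta_\infty\le2$, this is exactly condition (1) for the pair $(2,\tau-d/2)$ in place of $(p,\tau)$. Apply Steps 1–3 to that pair. They give some $\sigma<\tau-d/2$ for which the second sequence in (5), namely $2^{-j(\sigma+d/2)}\|\Delta_j(\rho w)\|_\infty$, is almost surely bounded. Hence $2^{-j\tau}\|\Delta_j(\rho w)\|_\infty$ decays geometrically and lies in every $\ell^q$. This completes the proof of Theorem 1. $\blacksquare$

## 4. Two complements

### A tail bound without independence

Steps 1–3 use no independence, stationarity or infinite divisibility. By (5) and (7), they prove the following statement.

**Proposition 2.** *Let $0<a<p<b<\infty$, and let $w$ be any real random tempered distribution satisfying (3). If $\mu>d/a$ and $\tau>d-d/b$, then for every $0<q\le\infty$,*
$$
\mathbb P\big(\|w\|_{B^{-\tau}_{p,q}(\mathbb R^d;-\mu)}>t\big)\le Ct^{-a}\qquad(t\ge1).
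$$

In the proof of Theorem 1, $a$ can be taken arbitrarily close to $\min(p,\beta_0)$. So the Besov quasi-norm in that theorem has finite moments of every positive order below $\min(p,\beta_0)$. For $p=\infty$, this follows from the first bound in (7), used as in Step 4.

### The weight of Aziznejad and Fageot

Let $Y$ have characteristic function $e^f$, and put $p_{\max}=\sup\{r\ge0:\mathbb E|Y|^r<\infty\}$.

**Theorem 3** ([AF]). *Theorem 1 remains true with $p_{\max}$ in place of $\beta_0$.*

The only new ingredient is to replace $1-\cos$ by one of its powers in Lemma 1.

*Proof.* Let $p<\infty$, and choose $a,b,\sigma$ as in Section 3, now with $a<\min(p,p_{\max})$. Let $m$ be the integer with $m<a\le m+1$. We have
$$
\Big|e^{ix}-\sum_{l=0}^m\frac{(ix)^l}{l!}\Big|\le C|x|^a\quad(x\in\mathbb R),\qquad \mathbb E|Y|^a<\infty.
$$
Put $x=\xi Y$, take expectations, and expand the logarithm. This gives a polynomial $P(\xi)=\sum_{l=1}^mc_l\xi^l$ with $f(\xi)=P(\xi)+O(|\xi|^a)$ near $0$. Since $b>\max(a,\beta_\infty)$,
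$$
|f(\xi)-P(\xi)|\le C(|\xi|^a+|\xi|^b)\qquad(\xi\in\mathbb R).
\tag{8}
$$
If $a\le1$, then $P=0$, so (3) holds and Section 3 applies unchanged.

Suppose $a>1$, so that $m\ge1$. For $\varphi\ne0$, put
$$
X=w(\varphi),\qquad A=\max(\|\varphi\|_1,\|\varphi\|_a),\qquad B=\|\varphi\|_b,\qquad R=A^a+B^b.
$$
We claim that
$$
\mathbb E\big[(1-\cos X)^m\big]\le CR.
\tag{9}
$$
We may assume $R\le1$. By Hölder's inequality, $|\int\varphi^l|\le A^l$ for $1\le l\le m$. Thus $\int P(\xi\varphi)$ is a polynomial in $A\xi$ whose coefficients are bounded independently of $\varphi$. By (8) and Taylor's formula, uniformly for $|\xi|\le m$,
$$
\mathbb E\,e^{i\xi X}=\exp\Big(\int P(\xi\varphi)\Big)+O(R)=Q(\xi)+O(A^{m+1})+O(R),
$$
where $Q$ is a polynomial of degree at most $m$. Here $A^{m+1}\le A^a\le R$.

Write $(1-\cos x)^m=\sum_{|n|\le m}\gamma_ne^{inx}$. This function vanishes to order $2m>m$ at $0$, so $\sum_n\gamma_nn^l=0$ for $0\le l\le m$. Hence $\sum_n\gamma_nQ(n)=0$, and (9) follows.

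By Jensen's inequality, the average of $(1-\cos\xi X)^m$ over $\xi\in[0,2/s]$ is at least $2^{-m}$ when $|X|>s$. Applying (9) to $\xi\varphi$ therefore gives (4) with the new $A$. So Lemma 1 holds with $A^a$ in place of $\|\varphi\|_a^a$. Since $a>1$, the bound (6) for $r=1$ is at most a constant times the bound for $r=a$. The rest of the proof for finite $p$ is unchanged.

For $p=\infty$, choose a finite $r>\max(2,d/\mu)$ and argue as in Step 4 with the pair $(r,\tau-d/r)$. $\blacksquare$

We do not address the non-membership results of [AF], or their sharper smoothness bound for purely Gaussian noise. Neither is part of Theorem 1.
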